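# An integral Kirby color for $\mathfrak{gl}_N$ link homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hogancamp, Rose and Wedrich constructed a Kirby color for Khovanov homology over a field of characteristic zero. We construct one for $\mathfrak{gl}_N$ homology for every $N\ge 2$, over the integral equivariant ground ring, and hence with arbitrary coefficients. It has coherent handle slide isomorphisms for strands of all labels, and it computes the skein lasagna module of every 2-handlebody as a sequential colimit. This gives a universal coefficient theorem for these modules. In characteristic zero we obtain the system of Jones–Wenzl projectors conjectured by Hogancamp, Rose and Wedrich, with correction terms that cannot be omitted when $N\ge3$.

## 1. Introduction

Fix $N\ge2$ and put
$$R=\mathbb Z[e_1,\dots,e_N],\qquad p(x)=x^N-e_1x^{N-1}+\dots+(-1)^Ne_N,\qquad A=R[x]/(p),$$
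with $\deg x=2$ and $\deg e_i=2i$. Let $\operatorname{tr}\colon A\to R$ be the coefficient of $x^{N-1}$.

Throughout, $\Bbbk$ is any commutative $R$-algebra. Examples are $R$ itself, a Lee-type deformation, and $\mathbb Z$, $\mathbb Q$ or a finite field with all $e_i=0$. Statements about quantum gradings apply when $\Bbbk$ is graded. We write $\mathrm{KhR}_N(-;\Bbbk)$ for $\mathfrak{gl}_N$ link homology and $\mathcal S^N(-;\Bbbk)$ for the skein lasagna module [MWW1, MWW2].

### Previous results

For $N=2$ over a field of characteristic zero, Hogancamp–Rose–Wedrich [HRW] define a Kirby color as a directed system of Jones–Wenzl projectors. They prove that it has natural handle slide isomorphisms, represents the dual of planar evaluation, and computes $\mathcal S^2$ for 2-handlebodies. An equivariant version, for $N=2$ over $\mathbb C$, is used in [QRSWW].

For all $N$, the 2-handle formula of Manolescu–Neithalath [MN, MaWW] presents $\mathcal S^N$ as a quotient of a direct sum of homologies of cables by braid and annulus relations. Turning this quotient into a filtered colimit requires control of the braid action. That action factors through the symmetric group when $N=2$ [GLW], and for coherently oriented annular links over $\mathbb C$ [GW].

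Three problems are left open in [HRW]:

- construct a $\mathfrak{gl}_N$ Kirby color (conjectured in their §7.1);
- construct a Kirby color in positive characteristic, even for $N=2$ (§7.5);
- show that the Kirby color models 3-dimensional 2-handles (§7.3; see also [Goe]).

I know of no earlier solution to any of them. We solve all three.

### New results

Let $X_{a,b}$ consist of $a$ positively and $b$ negatively oriented parallel circles in an annulus, with grading shift $q^{(1-N)(a+b)}$. Write $K(X)$ for the cable of a framed link $K$ with pattern $X$.

**Theorem A.** For each $m\in\mathbb Z$ there is a sequence
$$\omega_m=\big(X_{m+n_0,n_0}\to X_{m+n_1,n_1}\to\cdots\big)$$
of degree zero maps, each an $R$-linear combination of dotted cobordisms $S^1\times T$ with $T$ a tangle, that has the following properties. Put $\omega=\bigoplus_m\omega_m$.

1. **Handle slides.** Let $c$ be a boundary circle of a compact oriented surface $\Sigma$, and let $\widehat\Sigma=\Sigma\cup_cD^2$. Let $\Gamma,\Gamma'$ be webs in $\Sigma$ with the same endpoints, none on $c$. Write $\omega\bullet\Gamma'$ for the ind-object obtained by inserting $\omega$ along $c$. Capping off with discs is an isomorphism
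$$\operatorname{Hom}_{\mathrm{Foam}(\Sigma)}(\Gamma,\omega\bullet\Gamma')\cong\operatorname{Hom}_{\mathrm{Foam}(\widehat\Sigma)}(\Gamma,\Gamma').$$
Consequently strands of every label slide over $\omega$, naturally with respect to all foams.

2. **Four-manifolds.** Let $W$ be obtained from $B^4$ by attaching 2-handles along $K=K_1\cup\dots\cup K_r$, and let $L\subset\partial W$ be a framed link. In the relative homology class that meets the cocores $\mathbf m=(m_1,\dots,m_r)$ times,
$$\mathcal S^N(W;L,\mathbf m;\Bbbk)\cong\operatorname{colim}\ \mathrm{KhR}_N\big(K(\omega_{m_1},\dots,\omega_{m_r})\cup L;\Bbbk\big).$$

3. **Characteristic zero.** Let $V$ be one positively oriented circle. Let $P_{a,b}$ be the Jones–Wenzl summand of $X_{a,b}$, of highest weight $(a,0,\dots,0,-b)$. Over $R\otimes\mathbb Q$, for $n\ge\max(1,-m)$,
$$\omega_m\cong\operatorname{colim}_k P_{m+N^kn,\,N^kn}\cong\operatorname{colim}_k\ q^{(1-N)(m+Nk)}\operatorname{Sym}^{m+Nk}V\otimes(\Lambda^NV)^{-k},$$
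with the explicit transition maps given in §8.

No projectors occur in the integral sequence. Its maps are lifts of powers of one explicit operator $\Theta$. We prove that these lifts exist, but do not give a closed formula for them.

Part 2 relies on the following result.

**Theorem B.** Up to homotopy, the braid group action on the $\mathfrak{gl}_N$ complex of any cable, over $R$, factors through the symmetric group. The antisymmetrizer on $N+1$ coherently oriented strands acts as zero.

**Corollary C.** For $(W,L,\mathbf m)$ as above, there is a complex $C$ of free $R$-modules with $\mathcal S^N(W;L,\mathbf m;\Bbbk)\cong H(C\otimes_R\Bbbk)$ for all $\Bbbk$. In particular, for a field $\mathbb F$ with $e_i=0$ there is an exact sequence in each homological degree $h$:
$$0\to\mathcal S^{N,h}(W;L;\mathbb Z)\otimes\mathbb F\to\mathcal S^{N,h}(W;L;\mathbb F)\to\operatorname{Tor}\big(\mathcal S^{N,h+1}(W;L;\mathbb Z),\mathbb F\big)\to0 .$$

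Several methods are borrowed. The use of Steinberg modules to split morphisms comes from [BEO, Cou]. Traces in annular foams follow [QR2]. Characterizing slides by their effect on the homology of Rouquier complexes follows [Rou, LMRSW]. The movie for a braiding cobordism is that of [GLW].

## 2. Quoted results

**(F1) Foams** [RW, QR1, ETW]. Webs in a disc and Robert–Wagner foams form $R$-linear categories with free morphism spaces, compatible with planar gluing. A closed web $\Gamma$ is isomorphic to $\langle\Gamma\rangle\otimes\varnothing$. Its state space $\langle\Gamma\rangle$ is free, of rank the number of MOY colorings. "Thin" means labeled 1. We use the following relations.

- (a) A dot on a thin facet satisfies $p(x)=0$. A thin sphere decorated by $f\in A$ equals $\operatorname{tr}f$. The endomorphism ring of $n$ parallel thin strands is $A^{\otimes n}$.
- (b) *Neck cutting.* The identity of a circle or theta web is a linear combination of decorated standard caps followed by decorated standard cups.
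- (c) *Blisters.* Up to a fixed sign, a $k$-labeled facet equals that facet with a blister of $k$ thin discs carrying $0,\dots,k-1$ dots. An undotted blister of two thin discs is zero. Decorations migrate across a seam from the thickest facet to the other two.
- (d) Where two thin facets merge, their dots satisfy $\frac{p(x_1)-p(x_2)}{x_1-x_2}=0$.
- (e) The associativity and square-switch relations for webs hold as direct sum decompositions. Webs with a label greater than $N$ are zero.

The sign of the sphere is that of [MWW1]. With the opposite convention, weight each negatively oriented capping disc below by $-1$.

For an oriented 3-manifold $M$, let $\operatorname{Sk}(M;\Gamma)$ be the span of foams in $M$ with boundary $\Gamma$, modulo isotopy and the relations that hold in embedded balls. The morphism spaces of $\mathrm{Foam}(\Sigma)$ are these modules for $M=\Sigma\times I$.

**(F2) Link homology** [ETW, MWW1, MWW2]. Let $B$ be the web that merges two thin strands and splits them again. A crossing is a two-term complex, with the identity web in degree $0$ and $B$ in degree $\pm1$. Dotted link cobordisms induce chain maps over $R$, well defined up to homotopy. Reidemeister moves induce local homotopy equivalences, and framings affect only the quantum grading. If $p$ is specialized over $\mathbb C$ to have distinct roots and $\lambda$ is one of them, the joint $\lambda$-eigenspace of all dots on the homology of a link is one-dimensional.

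**(F3) Soergel bimodules.** Let $O=\mathbb Z[y_1,\dots,y_n]$ and $B_i=O\otimes_{O^{s_i}}O$. Let $\mathcal B_n$ be the rigid monoidal category generated by the $B_i$ under sums, shifts and summands. We write tensor products by juxtaposition.

The Rouquier complexes $\sigma_i^{\pm1}$ are mutually inverse and dual. They satisfy the braid relations and $\sigma_i\sigma_jB_i\simeq B_j\sigma_i\sigma_j$ for $|i-j|=1$. The homology of the Rouquier complex of a braid is a shift of $O$, twisted by the underlying permutation [Rou, EKr, Kra].

There are monoidal functors from the $\mathcal B_n$ to idempotent-completed foams, compatible with placing strands side by side. They send $B_i$ to the web $B$ on strands $i,i+1$, and Rouquier complexes to crossing complexes [EKh, MV, MSV, QR1].

Some of these sources work over $\mathbb Q$. The functors are integral because generators go to integral foams, foam morphism spaces are torsion free, and the generators give all bimodule maps over $\mathbb Z$. For the last point, adjunction reduces to maps into $O$. There the light leaves form a rational basis and take unitriangular values on an integral monomial basis [Lib], so they form an integral basis.

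**(F4) Representations of $G=GL_N$ over $\mathbb Z$.** Put $\mathfrak a_k=\sum_{w\in \mathfrak S_k}\operatorname{sgn}(w)\,w$.

- (a) The map $\mathbb Z\mathfrak S_n\to\operatorname{End}_G((\mathbb Z^N)^{\otimes n})$ is onto. Its kernel is generated by $\mathfrak a_{N+1}$ if $n>N$, and is zero otherwise [dCP].
- (b) Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl and dual Weyl lattices. Then $\operatorname{Ext}^1_G(\Delta(\lambda),\nabla(\mu))=0$. If $Y$ is a $G$-lattice and $\lambda+\mu$ is dominant for every weight $\mu$ of $Y$, then $\nabla(\lambda)\otimes Y$ has a $\nabla$-filtration, by the tensor identity and Kempf vanishing [Jan, I.4.8, II.8.8, II.B].
- (c) For a prime $\ell$ and $\lambda=(\ell^r-1)(N-1,\dots,1,0)$, the canonical map $\Delta(\lambda)\to\nabla(\lambda)$ reduces mod $\ell$ to an isomorphism of simple modules [Jan, II.3.18].

**(F5) The 2-handle formula** [MN, MaWW]. The module $\mathcal S^N(W;L,\mathbf m;\Bbbk)$ is the quotient of
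$$\bigoplus_{a_i-b_i=m_i}\mathrm{KhR}_N\big(K(X_{a_1,b_1},\dots,X_{a_r,b_r})\cup L;\Bbbk\big)$$
by two kinds of relations on each cable. Braids that preserve the orientation pattern act as the identity. For $0\le j<N$, creating two opposite circles by an annulus with $j$ dots acts as $\delta_{j,N-1}$.

The proof in these sources is independent of the coefficients (compare [MSW]). One cuts a filling along the cocores. A generic isotopy either braids the intersection points or creates or cancels a pair of them. Creating a pair adds a tube, which neck cutting reduces to the annulus relation.

## 3. Construction of the Kirby color

Let $\mathcal D$ be the following graded $R$-linear monoidal category. Its objects are words in $V={\uparrow}$ and $V^*={\downarrow}$. Its morphisms are spanned by oriented unframed tangles with freely moving dots $x$, modulo:

- **(D1)** crossing changes;
- **(D2)** $p(x)=0$, and a small circle decorated by $f\in A$ equals the trace of multiplication by $f$ on $A$;
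- **(D3)** $\mathfrak a_{N+1}=0$ on $V^{\otimes(N+1)}$.

This category is rigid and symmetric. The assignment $V\mapsto A$ defines a symmetric monoidal functor $\mathrm{Pol}$ from $\mathcal D$ to free $R$-modules. We regard $X_{a,b}$ as the shifted word $V^{\otimes a}\otimes V^{*\otimes b}$ and call $a-b$ its winding number.

Embed $\mathcal D$ in its abelian category of graded $R$-linear presheaves, which is symmetric monoidal under Day convolution. Any linear functor $F$ from $\mathcal D$ to modules extends to a colimit-preserving functor on presheaves.

Consider the free commutative algebra
$$S=\operatorname{Sym}(q^{1-N}V\oplus q^{1-N}V^*)=\bigoplus_{a,b}S_{a,b},$$
where $S_{a,b}$ is the presheaf of $\mathfrak S_a\times \mathfrak S_b$-coinvariants of $X_{a,b}$. An algebra map from $S$ to a commutative algebra $Z$ is a pair of $Z$-linear maps
$$\varphi\colon V\otimes Z\to Z,\qquad u\colon Z\to V\otimes Z .$$
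The cup with $j$ dots is the element $t_j=\varphi x^ju\in S(\mathbf 1)$. Define
$$\Omega=S/(t_0,\dots,t_{N-2},\,t_{N-1}-1)=\bigoplus_m\Omega_m,$$
graded by winding number. Let $\pi\colon S\to\Omega$ be the quotient map. For a word $X$, let $\iota_X\colon X\to\Omega$ be the map given by multiplication. By construction,
$$F(\Omega_m)=\bigoplus_{a-b=m}F(X_{a,b})\Big/\big(wz-z,\ \ t_jz-\delta_{j,N-1}z\big),\tag{1}$$
where $w\in \mathfrak S_a\times \mathfrak S_b$ and $0\le j<N$.

We will show that $\Omega_m$ is a sequential colimit of objects of $\mathcal D$.

**Lemma 3.1.** Over $\Omega$, the map $(\varphi,\varphi x,\dots,\varphi x^{N-1})\colon V\otimes\Omega\to\Omega^N$ is invertible. Moreover, $\Omega(X)\cong\mathrm{Pol}(X)^*$ naturally in $X\in\mathcal D$. In particular, $\Omega(\mathbf 1)=R$.

*Proof.* Precompose the stated map with
$$A\otimes\Omega\to V\otimes\Omega,\qquad f\mapsto f(x)u.$$
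The composite has matrix $(t_{i+j})=(\operatorname{tr}x^{i+j})$, which is invertible. Hence $V\otimes\Omega=\Omega v_1\oplus\dots\oplus\Omega v_N\oplus Q$ for some $\Omega$-module $Q$.

Only the identity permutation preserves the summand $v_1\otimes\dots\otimes v_N\otimes Q$ of the $(N+1)$-st tensor power. The corresponding diagonal entry of $\mathfrak a_{N+1}$ is therefore $\mathrm{id}_Q$, so (D3) gives $Q=0$. This proves the first claim.

The resulting isomorphism $V\otimes\Omega\cong A\otimes\Omega$ commutes with $x$. Taking duals and tensor products gives a natural isomorphism $X\otimes\Omega\cong\mathrm{Pol}(X)\otimes\Omega$. Thus
$$\Omega(X)=\operatorname{Hom}_\Omega(X\otimes\Omega,\Omega)\cong\mathrm{Pol}(X)^*\otimes\Omega(\mathbf 1).$$

Morphisms $\mathbf 1\to X_{n,n}$ are spanned by dotted matchings, so $t_0,\dots,t_{N-1}$ generate $S(\mathbf 1)$. Hence $R\to\Omega(\mathbf 1)$ is onto. It is injective because $\varphi=\operatorname{tr}$, $u=1$ defines an $R$-algebra map $\mathrm{Pol}(\Omega)\to R$. ∎

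Let $\tau\in A[t_0,\dots,t_{N-1}]$ be the unique element with $\operatorname{tr}(x^j\tau)=t_j$ for $0\le j<N$. Let $\nu$ be the determinant of multiplication by $\tau$. Let $\tau^\sharp\in A[t_0,\dots,t_{N-1}]$ be the adjugate given by Cayley–Hamilton, so that $\tau\tau^\sharp=\nu$. It is homogeneous of degree $N-1$ as a polynomial in the $t_j$.

Define a degree zero algebra endomorphism of $S$ by
$$\Theta(\varphi)=\varphi,\qquad\Theta(u)=\tau^\sharp(x)\,u.\tag{2}$$
For $N=2$ we have $\tau^\sharp=t_1-t_0x$. For $N=3$ and $e_i=0$ we have $\tau^\sharp=t_2^2-t_1t_2x+(t_1^2-t_0t_2)x^2$.

Fix $m$, and abbreviate $S_n=S_{m+n,n}$ and $X_n=X_{m+n,n}$. Then $\Theta$ maps $S_n$ to $S_{Nn}$. Assume from now on that $n\ge\max(1,-m)$.

**Lemma 3.2.** The map $\pi$ induces an isomorphism
$$\operatorname{colim}\big(S_n\xrightarrow{\Theta}S_{Nn}\xrightarrow{\Theta}S_{N^2n}\to\cdots\big)\cong\Omega_m.$$

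*Proof.* Since $\pi(\tau)=1$, we have $\pi\Theta=\pi$. For $j<N$,
$$\Theta(t_j)=\operatorname{tr}(x^j\tau^\sharp\tau)=\delta_{j,N-1}\,\nu .$$
It follows that $\Theta(\tau)=\nu$, $\Theta(\tau^\sharp)=\nu^{N-1}$ and $\Theta(\nu)=\nu^N$. By induction,
$$\Theta^{k+1}=\nu^{(N^k-1)n}\,\Theta\quad\text{on }S_n.\tag{3}$$

Put $\bar S=S/(t_0,\dots,t_{N-2})$. By its definition, $\Omega_m$ is the colimit of the $\bar S_n$ under multiplication by $t_{N-1}$. So every section of $\Omega_m$ comes from $S_{n'}$ for all large $n'$. This gives surjectivity.

Suppose a section $f$ of some $S_{n'}$ in the sequence has $\pi f=0$. Then $t_{N-1}^df\in(t_0,\dots,t_{N-2})$ for some $d$. Applying $\Theta$ gives $\nu^d\,\Theta f=0$. By (3), a power of $\Theta$ kills $f$. This gives injectivity. ∎

The next lemma replaces the symmetrizing idempotents, which do not exist over $\mathbb Z$. A *mixed tensor lattice* is a tensor product of copies of $\mathbb Z^N$ and its dual.

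**Lemma 3.3.** Let $U=\operatorname{Sym}^a(\mathbb Z^N)\otimes\operatorname{Sym}^b(\mathbb Z^{N*})$. There is a $G$-map from $U$ to a finite sum of mixed tensor lattices of winding number $a-b$ that is a split injection of abelian groups.

*Proof.* Write $0\to Y\to X\to U\to0$ with $X=(\mathbb Z^N)^{\otimes a}\otimes(\mathbb Z^{N*})^{\otimes b}$. It suffices to find finitely many maps such that, for each prime, one of them is injective modulo that prime. Summing over $\mathfrak S_a\times \mathfrak S_b$ gives a map $U\to X$ that works for all primes greater than $a+b$.

For a remaining prime $\ell$, take $\lambda$ as in (F4c) with $\ell^r>a+b$. Write $\kappa\colon\Delta\to\nabla$ for the canonical map. By (F4b), $\nabla\otimes Y$ has a $\nabla$-filtration. Dually, $\Delta\otimes U$ has a $\Delta$-filtration. Therefore $\kappa\otimes1\colon\Delta\otimes U\to\nabla\otimes U$ lifts to $\nabla\otimes X$.

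The adjoint of this lift is a map
$$U\to\Delta^*\otimes\nabla\otimes X.$$
It is injective mod $\ell$, because its projection to $\Delta^*\otimes\nabla\otimes U$ is $z\mapsto\kappa\otimes z$.

By (F4c), a multiple of $\kappa^{-1}$ by an integer prime to $\ell$ is an integral map $\nabla\to\Delta$, invertible mod $\ell$. The product of the column antisymmetrizers of $\lambda$ gives a highest weight vector in $(\mathbb Z^N)^{\otimes|\lambda|}$ that is nonzero mod $\ell$. This vector defines a map $\Delta\to(\mathbb Z^N)^{\otimes|\lambda|}$, which is injective mod $\ell$ by simplicity.

Thus $\nabla$ maps to $(\mathbb Z^N)^{\otimes|\lambda|}$ injectively mod $\ell$. Twisting by the inverse-transpose automorphism of $G$ gives such a map from $\Delta^*$ to $(\mathbb Z^{N*})^{\otimes|\lambda|}$. Composing with these two maps finishes the proof. ∎

**Proposition 3.4.** For each $n$ there is $k\ge1$ such that $\Theta^k\colon S_n\to S_{N^kn}$ lifts through the projection $\mathrm{pr}\colon X_{N^kn}\to S_{N^kn}$.

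*Proof.* By (F4a) and duality, undotted integral tangles modulo (D1)–(D3) form exactly the category of mixed tensor lattices. Lemma 3.3 therefore gives a morphism $g$ in $\mathcal D$ from $X_n$ to a finite sum $Z$ of words of winding number $m$, with two properties:

- $gw=g$ for all $w\in \mathfrak S_{m+n}\times \mathfrak S_n$;
- $\mathrm{Pol}(g)$ embeds the coinvariants of $\mathrm{Pol}(X_n)$ as a direct summand of $\mathrm{Pol}(Z)$.

By Lemma 3.1, $\iota_{X_n}$ is a permutation-invariant functional on $\mathrm{Pol}(X_n)$. It therefore extends to $\mathrm{Pol}(Z)$. In other words, $\iota_{X_n}=\zeta g$ for some $\zeta\in\Omega_m(Z)$.

By Lemma 3.2, $\zeta=\iota_{X_{n'}}h$ for some $n'=N^jn$ and some $h\colon Z\to X_{n'}$. Passing to a homogeneous component, we may assume that $hg$ has degree zero. It descends to a map $\psi\colon S_n\to X_{n'}$.

The maps $\mathrm{pr}\,\psi$ and $\Theta^j$ agree after composing with $\pi$. Since $S_n$ is generated by one section, Lemma 3.2 gives $\Theta^l\,\mathrm{pr}\,\psi=\Theta^{j+l}$ for some $l\ge1$. Representable presheaves are projective, so $\Theta^l\,\mathrm{pr}$ lifts to a map $h'\colon X_{n'}\to X_{N^ln'}$. Then $h'\psi$ is the required lift. ∎

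Iterating the proposition gives a sequence
$$X_{n_0}\to S_{n_0}\to X_{n_1}\to S_{n_1}\to X_{n_2}\to\cdots$$
in which each composite $S_{n_i}\to S_{n_{i+1}}$ is a power of $\Theta$.

**Definition.** The Kirby color $\omega_m$ is the subsequence $X_{n_0}\to X_{n_1}\to\cdots$.

By Lemma 3.2 its colimit is $\Omega_m$. As an ind-object it is therefore independent of all choices, up to canonical isomorphism. For every linear functor $F$ from $\mathcal D$ to modules,
$$\operatorname{colim}_iF(X_{n_i})=F(\Omega_m).\tag{4}$$

## 4. Antisymmetrizers

To use $\omega$ topologically we must verify (D3). The following lemma does the combinatorial part, both for bimodules and for webs. We omit grading shifts.

Say that an object $E$ *has class* $c\in\mathbb Z\mathfrak S_n$ if there are sums $Y,Y'$ of products of the $B_i$ such that $E\oplus Y\cong Y'$, and such that substituting $1-s_i$ for $B_i$ in the formal difference $Y'-Y$ gives $c$.

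Let $E_k$ denote either the bimodule $O\otimes_{O^{\mathfrak S_k}}O$, or the web that merges $k$ thin strands into one edge and splits them again.

**Lemma 4.1.** In both settings, $E_k$ has class $\mathfrak a_k$.

*Proof.* The case $k=1$ is trivial. For the inductive step we construct objects $C_j$ on $k+1$ strands with $C_{k+2}=0$, $C_{k+1}=E_k$, $C_1=E_{k+1}$, and
$$C_jB_{j-1}\cong C_{j-1}\oplus C_{j+1}\qquad(2\le j\le k+1).\tag{5}$$

*Webs.* To form $C_j$, merge inputs $j,\dots,k+1$ and split off the last thin output. Merge the remainder with inputs $1,\dots,j-1$, and split the result into $k$ thin outputs. For $j=k+1$, (5) is associativity. For $d=k+1-j\ge1$, it is the following square switch: the ladder $(2,d)\to(1,d+1)\to(d+1,1)$ is the direct sum of the web through a single edge labeled $d+2$ and the ladder with one rung labeled $d-1$.

*Bimodules.* Put $Q_j=O[v]/\prod_{i=j}^{k+1}(v-y_i)$. Since
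$$O^{\mathfrak S_k}\cong O^{\mathfrak S_{k+1}}[v]\Big/\prod_{i=1}^{k+1}(v-y_i),$$
the module $Q_j$ is an $(O^{\mathfrak S_k},O)$-bimodule, with $y_{k+1}$ acting on the left as $v$. Set $C_j=O\otimes_{O^{\mathfrak S_k}}Q_j$. These have the required values for $j=1,k+1,k+2$.

Let $z$ be the left action of $y_j$ on $B_{j-1}$. Then $Q_jB_{j-1}$ is the cokernel of $(v-z)\prod_{i>j}(v-y_i)$ on the free $O[v]$-module $B_{j-1}[v]$, which has basis $1,z$. The matrix of $v-z$ has an entry $-1$ and determinant $(v-y_{j-1})(v-y_j)$. It is therefore equivalent to $\operatorname{diag}\big(1,(v-y_{j-1})(v-y_j)\big)$. The cokernel is $Q_{j+1}\oplus Q_{j-1}$, which proves (5).

*Classes.* Put
$$c_j=\mathfrak a_k\sum_{i=j}^{k+1}(-1)^{k+1-i}s_ks_{k-1}\cdots s_i,$$
where the product is empty for $i=k+1$. We have $c_{j+1}s_{j-1}=-c_{j+1}$ and $(c_j-c_{j+1})s_{j-1}=c_j-c_{j-1}$. Hence $c_j(1-s_{j-1})=c_{j-1}+c_{j+1}$. By (5) and descending induction, $C_j$ has class $c_j$. Finally, $c_1=\mathfrak a_{k+1}$. ∎

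## 5. Handle slides

### The annular functor

Let $f$ be an endomorphism of a web in a square. Closing it up around $S^1$ gives a foam $\operatorname{cl}(f)$ in the thickened annulus, and $\operatorname{cl}(fg)=\operatorname{cl}(gf)$. In particular, $S^1\times\Gamma=\operatorname{cl}(\mathrm{id}_\Gamma)$ depends only on the isomorphism class of $\Gamma$ and is additive under direct sums.

The dots of a tangle diagram $T$ define a chain endomorphism $f_T$ of its complex. Put
$$\operatorname{Ann}(T)=\sum_i(-1)^i\operatorname{cl}(f_T^i).$$
Alternating traces are homotopy invariant, so this is an isotopy invariant by (F2). It respects composition and juxtaposition.

Both crossings of upward strands go to $1-S^1\times B$. This gives (D1), since the other crossings are rotations of these. Relation (D2) follows from (F1a) and neck cutting on a torus. Lemma 4.1 gives
$$\operatorname{Ann}(\mathfrak a_k)=S^1\times E_k,\tag{6}$$
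which is zero for $k=N+1$.

Thus $\operatorname{Ann}$ is a monoidal functor from $\mathcal D$ to annular foams. We use it to regard $\omega$ as an ind-object of the annular foam category.

### Three-dimensional 2-handles

Let $M'$ be obtained from an oriented 3-manifold $M$ by attaching a 2-handle along an annulus disjoint from a web $\Gamma\subset\partial M$. Placing circles in this annulus defines a functor $F(X)=\operatorname{Sk}(M;\Gamma\cup X)$ on $\mathcal D$.

**Theorem 5.1.** Capping off with parallel core discs induces an isomorphism $F(\Omega)\cong\operatorname{Sk}(M';\Gamma)$.

*Proof.* **Step 1: capping is well defined.** The foam $1-S^1\times B$ acts on the planar state space $A\otimes A$ of two circles. It exchanges the two dots. It is absorbed by a pair of capping discs, because an undotted blister vanishes. Dotted discs span the dual of $A\otimes A$, so this foam acts as the flip. By rotation, all other crossings also act as flips.

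Capping is therefore invariant under permutations of a word. It turns the annulus $t_j$ into a sphere of value $\delta_{j,N-1}$. By (1) it descends to $F(\Omega)$, compatibly with all the maps $F(\iota_X)$.

**Step 2: a candidate inverse.** Let $\alpha$ be the cocore arc, and let $H\subset M'$ be a foam transverse to $\alpha$. At each intersection with a thick facet, use (F1c) to insert a standard decorated blister with axis $\alpha$. Now $\alpha$ meets only thin facets.

Deleting a neighborhood of $\alpha$ gives an element $H^\circ\in F(X)$ for some word $X$. Put
$$\rho(H)=F(\iota_X)H^\circ.$$
This is unchanged by isotopies that preserve transversality, and by local relations away from $\alpha$. Capping off $\rho(H)$ returns $H$.

**Step 3: pierced spheres and theta foams.** Let $J$ be a small decorated sphere or theta foam with axis $\alpha$ and arbitrary labels. Let $\langle J\rangle\in R$ be its evaluation. We claim that
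$$\rho(H\sqcup J)=\langle J\rangle\,\rho(H).\tag{7}$$

After inserting the blisters, migrate all decorations of $J$ to thin facets. By associativity, $J^\circ$ is then obtained from some $S^1\times E_k$ by composing with dots and cups. By (6), $J^\circ=\operatorname{Ann}(f)$ for a morphism $f\colon\mathbf 1\to X$ of $\mathcal D$.

By Lemma 3.1, $\iota_Xf$ is a scalar $r\in R$. Since $\Omega$ is a commutative algebra, $\rho(H\sqcup J)=r\rho(H)$. Taking $H$ empty and $M'$ a ball, and capping off, shows that $r=\langle J\rangle$.

**Step 4: isotopy invariance.** Regard $\alpha$ as moving relative to $H$. In a generic isotopy, transversality fails finitely often, either at a tangency with a facet or when $\alpha$ crosses a seam.

Both events reduce to the following move. A ball $D$ meets $H$ in a standard disc or in a standard neighborhood of a seam segment. The arc $\alpha\cap D$ is unknotted and has both ends in one component of $D\setminus H$. In position $\alpha_0$ it stays in that component. In position $\alpha_1$ it passes through the disc and back, or once around the seam. A tangency is the first case of this move. A seam crossing is the second case followed by a tangency.

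The web $H\cap\partial D$ is a circle or a theta web. Remove from $\partial D$ an open disc that misses this web and contains both points of $\alpha\cap\partial D$. A collar of what remains is a ball disjoint from $\alpha$, in which $H$ is a product. Neck cutting in that ball gives
$$H=\sum_iH_i\sqcup J_i,$$
where $J_i$ is a decorated sphere or theta foam inside $D$.

The arc $\alpha_0$ misses $J_i$, and $\alpha_1$ is an axis of $J_i$. The two arcs are isotopic inside a ball disjoint from $H_i$. By (7), both positions give $\sum_i\langle J_i\rangle\rho(H_i)$. So $\rho$ is isotopy invariant.

**Step 5: conclusion.** A ball supporting a local relation can be isotoped off $\alpha$. Hence $\rho$ descends to $\operatorname{Sk}(M';\Gamma)$. A capped foam meets $\alpha$ only in its thin capping discs, and $\rho$ removes these. Together with Step 2, this shows that $\rho$ is a two-sided inverse to capping. ∎

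### Proof of Theorem A(1)

Apply Theorem 5.1 and (4) to $M=\Sigma\times I$ and $M'=\widehat\Sigma\times I$. This gives the stated isomorphism, which is natural in both webs.

Now let $f\colon\Gamma'\to\Gamma''$ be any foam in $\widehat\Sigma\times I$ between webs in $\Sigma$. Apply the isomorphism with each term of $\omega\bullet\Gamma'$ as the source. We obtain a unique morphism of ind-objects over $\Sigma$,
$$\omega\bullet f\colon\omega\bullet\Gamma'\to\omega\bullet\Gamma'',\qquad\text{with}\qquad\mathrm{cap}\circ(\omega\bullet f)=f\circ\mathrm{cap}.$$
By uniqueness, $f\mapsto\omega\bullet f$ is functorial. For the same reason it extends the evident action of foams in $\Sigma\times I$, and it commutes with gluing away from $c$.

If $f$ is the trace of an isotopy across the added disc, then $\omega\bullet f$ is invertible. This is the handle slide. The index $m$ records the intersection number with the cocore, so sliding a $k$-labeled strand takes $\omega_m$ to $\omega_{m\pm k}$.

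Every relation among isotopies and foams in $\widehat\Sigma\times I$ is inherited by these maps. This gives naturality with respect to all foams, and all coherence relations among handle slides. ∎

Taking $\Sigma$ to be an annulus gives
$$\operatorname{Hom}(\Gamma,\omega)\cong\langle\Gamma\rangle^*,\qquad\omega\otimes\Gamma\cong\langle\Gamma\rangle\otimes\omega$$
for every annular web $\Gamma$. This extends Theorem D of [HRW].

## 6. Cabling

We prove Theorem B in the following stronger form.

**Theorem 6.1.** Let $K_1\cup\dots\cup K_r\cup L$ be a framed link in $S^3$. Send words $X_1,\dots,X_r$ to the complex of $K(X_1,\dots,X_r)\cup L$, and send a dotted tangle $T$ to the map induced by $S^1\times T$. This defines a multilinear functor from $\mathcal D^{\times r}$ to the homotopy category of $R$-modules.

By (F2), we have a functor on dotted tangles. It satisfies (D2), by neck cutting along a meridian disc of the torus. It remains to check (D3), and (D1) for coherently oriented strands.

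Fix a blackboard-framed diagram of the cabled link, and choose $n$ adjacent, coherently oriented strands of one cable. They form an immersed band in the plane. Wherever the band crosses itself or another strand, we can rotate the picture so that all strands involved point upward. Each such crossing is then a cabled crossing of $a$ strands with $b$ strands.

**Lemma 6.2.** Let $\mathsf X$ be the Rouquier complex of a positive or negative cabled crossing. For $Y=Y_{\rm l}\boxtimes Y_{\rm r}$ with $Y_{\rm l}\in\mathcal B_a$ and $Y_{\rm r}\in\mathcal B_b$, put $Y'=Y_{\rm r}\boxtimes Y_{\rm l}$. There are isomorphisms $\beta_Y\colon\mathsf XY\to Y'\mathsf X$ in the homotopy category that are natural in $Y$, unital, and compatible with tensor products.

*Proof.* It suffices to treat products of the $B_i$, since natural isomorphisms extend to sums and summands. For such $Y$, (F3) gives some equivalence $\mathsf XY\simeq Y'\mathsf X$.

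Taking homology gives a map
$$\operatorname{Hom}_{K^b}(\mathsf XY_1,Y_2'\mathsf X)\to\operatorname{Hom}\big(H(\mathsf X)Y_1,\,Y_2'H(\mathsf X)\big).$$
This map is bijective. Indeed, after replacing $\mathsf XY_1$ by $Y_1'\mathsf X$ and cancelling the invertible objects $\mathsf X$ and $H(\mathsf X)$, it becomes the identity of $\operatorname{Hom}(Y_1',Y_2')$.

The bimodule $H(\mathsf X)$ is $O$ twisted by the block permutation. Relabeling variables gives an isomorphism $H(\mathsf X)Y\cong Y'H(\mathsf X)$ that has all the required properties. Let $\beta_Y$ be its unique lift. ∎

### Traces around the band

Choose a crossing-free base interval of the band. For $Y\in\mathcal B_n$, let $[\![Y]\!]$ be the complex of the whole diagram with a box containing $Y$ inserted there.

Given boxes $Y$ and $Z$, keep $Y$ fixed and move $Z$ once around the band. Use planar isotopy between crossings and Lemma 6.2 at crossings. This defines natural isomorphisms in the homotopy category,
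$$\gamma_{Y,Z}\colon[\![YZ]\!]\to[\![ZY]\!].$$
They satisfy
$$\gamma_{Y,\mathbf 1}=\mathrm{id},\qquad\gamma_{Y,Z_1Z_2}=\gamma_{Z_2Y,Z_1}\,\gamma_{YZ_1,Z_2}.\tag{8}$$

To see the second identity, note that its left side moves the two boxes together, by the tensor compatibility of $\beta$. Its right side moves them one after the other. The two schedules differ by exchanging the order of a passage of $Z_1$ and a passage of $Z_2$ through crossings, with neither box overtaking the other.

Passages through different crossings commute because they have disjoint supports. Passages through the two branches of one self-crossing commute because both orders equal $\beta$ for the side-by-side product of the two boxes. This proves (8).

For $Y\in\mathcal B_n$ with dual $Y^\vee$, define
$$\chi(Y)\colon[\![\mathbf 1]\!]\xrightarrow{\mathrm{coev}}[\![Y^\vee Y]\!]\xrightarrow{\gamma}[\![YY^\vee]\!]\xrightarrow{\mathrm{ev}}[\![\mathbf 1]\!].$$
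By naturality of $\gamma$, this depends only on the isomorphism class of $Y$ and is additive. It is unchanged by quantum shifts.

It is also multiplicative. To compute $\chi(YZ)$, use (8) to move $Z$ first and $Y$ second. By naturality, the coevaluation for $Y$ may be postponed until $Z$ has moved. Likewise, the evaluation for $Z$ may be performed before $Y$ moves. This gives $\chi(YZ)=\chi(Y)\chi(Z)$.

**Lemma 6.3.** Both cobordisms $S^1\times\sigma_i^{\pm1}$ induce $1-\chi(B_i)$.

*Proof.* Let $\sigma=\sigma_i^{\pm1}$. A movie for $S^1\times\sigma$ creates two opposite crossings by a Reidemeister II move, carries one of them around the band by Reidemeister III moves, and cancels the pair.

Each step is a degree zero equivalence between the local complexes of two braids. These complexes are invertible, and the degree zero part of a tensor power of $A$ is $\mathbb Z$. By (F1a), each such equivalence is therefore unique up to sign and homotopy. So, up to an overall sign, we may compute with any convenient equivalences.

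For the Reidemeister II moves, use coevaluation and evaluation for the invertible complex of the moving crossing. That complex is the cone of a map between $\mathbf 1$ and $B_i$. Naturality in Lemma 6.2 gives triangular equivalences that carry this cone through each crossing of the band, with diagonal entries $\beta_{\mathbf 1}$ and $\beta_{B_i}$. Use these for the Reidemeister III moves.

Coevaluation and evaluation pair each term of the cone only with its own dual. Hence only diagonal entries contribute to the composite. The term $B_i$ lies in odd degree and acquires the Koszul sign. The induced map is therefore
$$\eta\,\big(1-\chi(B_i)\big),\qquad\eta=\pm1 .$$

To find $\eta$, specialize $p$ to have distinct complex roots. Fix a root $\lambda$, with corresponding idempotent $\epsilon\in A\otimes_R\mathbb C$. For a word $X$, let $\mathcal L(X)$ be the line in the homology of the cable on which all dots act by $\lambda$.

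The polynomial in (F1d) acts on $\mathcal L(X)$ by $p'(\lambda)\neq0$, and acts as zero on $[\![B_i^\vee B_i]\!]$. Therefore $\chi(B_i)$ kills $\mathcal L(X)$, and $\sigma$ acts on this line by $\eta$.

A cup decorated by $\epsilon$ maps these lines isomorphically to one another. Its inverse is the cap, because a circle decorated by $\epsilon$ equals $1$. Inserting such a cup beside the crossing commutes with $\sigma$. We may therefore assume that the two crossing strands are followed by an oppositely oriented strand.

Close up the second and third of these strands with a decorated cup and a cap. On the relevant line, the result acts by $\eta$. It is also a Reidemeister I kink decorated by $\epsilon$, so it acts by $1$. Hence $\eta=1$. ∎

*Proof of Theorem 6.1.* Lemma 6.3 gives (D1). Now take $n=N+1$ and $E=E_{N+1}\in\mathcal B_n$. By Lemmas 4.1 and 6.3, $\mathfrak a_{N+1}$ acts as $\chi(E)$. This map factors through $[\![E^\vee E]\!]$, so it suffices to show that $[\![YE]\!]=0$ for every product $Y$ of the $B_i$.

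Each chain group of $[\![YE]\!]$ is a sum of state spaces of closed planar webs with $E$ inserted. These are finitely generated projective $R$-modules.

Consider a closed web built from thin edges and copies of $B$. Its number of colorings is the tensor contraction obtained by replacing each $B$ with $1-\mathrm{flip}$ on $\mathbb Z^N\otimes\mathbb Z^N$. Each coloring contributes $+1$ to this contraction, because closed planar curves of different colors cross an even number of times.

By Lemma 4.1, the rank with $E$ inserted is the contraction with $\mathfrak a_{N+1}$ inserted. This is zero, so the chain groups vanish. Thus (D3) holds. ∎

## 7. Four-manifolds

*Proof of Theorem A(2).* By Theorem 6.1,
$$F(X_1,\dots,X_r)=\mathrm{KhR}_N(K(X_1,\dots,X_r)\cup L;\Bbbk)$$
is a multilinear functor on $\mathcal D^{\times r}$. In particular, the braid relations in (F5) become the permutation relations in (1). Hence
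$$\mathcal S^N(W;L,\mathbf m;\Bbbk)\cong F(\Omega_{m_1},\dots,\Omega_{m_r}).$$
Apply (4) in each variable. The diagonal is cofinal in $\mathbb N^r$, so the result is a sequential colimit. ∎

*Proof of Corollary C.* Choose chain maps over $R$ that represent the maps in this diagonal sequence, and let $C$ be their mapping telescope. It is a complex of free $R$-modules.

Telescopes commute with base change, and the homology of a telescope is the colimit of the homologies. By Theorem A(2), $H(C\otimes_R\Bbbk)\cong\mathcal S^N(W;L,\mathbf m;\Bbbk)$. The exact sequence is the universal coefficient theorem for $C\otimes_R\mathbb Z$, summed over $\mathbf m$. ∎

## 8. Characteristic zero

We prove Theorem A(3). Work over $R\otimes\mathbb Q$. By (F4a) and semisimplicity, rational representations of $GL_N$ map by a symmetric monoidal functor to the idempotent completion of $\mathcal D$.

### The Jones–Wenzl model

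Pieri's rule gives $S_{a,b}=P_{a,b}\oplus t_0S_{a-1,b-1}$. Since $\Theta(t_0)=0$, the map $\Theta$ factors through the projection onto $P_{a,b}$. Lemma 3.2 therefore gives
$$\omega_m\cong\operatorname{colim}\big(P_{m+n,n}\to P_{m+Nn,Nn}\to\cdots\big),$$
where each map is $\Theta$ followed by the projector.

We have $\tau^\sharp\equiv t_{N-1}^{N-1}$ modulo $(t_0,\dots,t_{N-2})$. So each transition map is a product of $(N-1)$-dotted cups plus correction terms. This proves the conjecture of [HRW, §7.1], which leaves the exact transition maps unspecified, with the system indexed by $n,Nn,N^2n,\dots$. For $N=2$ the projector kills the corrections, and we recover the $\mathfrak{gl}_2$ form of a cofinal part of their system.

**Proposition 8.1.** For $N\ge3$, the system of the $P_{m+n,n}$ whose transition maps are just $(N-1)$-dotted cups does not compute the skein lasagna module of $S^2\times D^2$.

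*Proof.* The colimit of this system is the winding number $m$ part of $S/(t_0,t_{N-1}-1)$. Its value on the 0-framed unknot is obtained by applying $\mathrm{Pol}$. Set $e_i=0$. Then
$$\mathrm{Pol}(S)=\mathbb Q[\varphi_0,\dots,\varphi_{N-1},u_0,\dots,u_{N-1}],\qquad t_{N-1-j}=\sum_{i=0}^j\varphi_iu_{j-i},$$
with $\deg\varphi_i=\deg u_i=-2i$.

The relations $t_{N-1}=1$ and $t_0=0$ invert $\varphi_0$ and eliminate $u_0$ and $u_{N-1}$. In winding number $m$, what remains is
$$\varphi_0^m\,\mathbb Q[\varphi_1/\varphi_0,\dots,\varphi_{N-1}/\varphi_0,\ \varphi_0u_1,\dots,\varphi_0u_{N-2}].$$
This has dimension $2$ in degree $-2$.

The skein lasagna module is $\mathrm{Pol}(\Omega_m)$, in which all the $u_i$ are eliminated. It has dimension $1$ in degree $-2$. ∎

### The symmetric model

Put $\det=\Lambda^NV$, an invertible object. Define
$$\delta\colon\mathbf 1\to\operatorname{Sym}^NV\otimes{\det}^{-1}$$
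to be $N$ nested cups carrying $0,1,\dots,N-1$ dots, symmetrized at one end and antisymmetrized at the other.

The second system in Theorem A(3) has multiplication by $\delta$ as its transition map. Its colimit is the winding number $m$ part of the algebra
$$\Omega'=\big(\operatorname{Sym}(q^{1-N}V)\otimes\operatorname{Sym}({\det}^{-1})\big)/(\delta-1).$$
We show that $\Omega'\cong\Omega$ by comparing algebra maps to a commutative algebra $Z$. Given $\varphi\colon V\otimes Z\to Z$, put
$$\Phi=(\varphi,\varphi x,\dots,\varphi x^{N-1})\colon V\otimes Z\to Z^N .$$

A map $\Omega\to Z$ is a pair $(\varphi,u)$ with $\Phi u=(0,\dots,0,1)$. By Lemma 3.1, this forces $\Phi$ to be invertible. Conversely, an invertible $\Phi$ determines a unique such $u$.

A map $\Omega'\to Z$ is a map $\varphi$ together with an inverse of $\Lambda^N\Phi$, up to a fixed nonzero rational factor. It remains to show that $\Phi$ is invertible whenever $\Lambda^N\Phi$ is.

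The pairing $V\otimes\Lambda^{N-1}V\to\det$ is perfect. Cramer's rule therefore gives a left inverse $\Psi=(\Lambda^{N-1}\Phi)^\vee\otimes(\Lambda^N\Phi)^{-1}$ of $\Phi$. Then $\Phi\Psi$ is an idempotent matrix over the commutative ring $Z(\mathbf 1)$. Its determinant is $\Lambda^N\Phi\circ\Lambda^N\Psi=1$, so it is the identity.

Thus both algebras classify the maps $\varphi$ for which $\Phi$ is invertible. They are isomorphic, compatibly with quantum degree and winding number. This completes the proof of Theorem A. ∎
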